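\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\al}{{\alpha}}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Q systems and quantum currents]
{Quantum Q systems and quantum currents:\\ a short proof via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Di Francesco and Kedem which presents
the algebra of the $A_r$ quantum $Q$-system by the exchange relation of one Drinfeld current and
the vanishing of a quantum determinant. We read the exchange relation off a continued fraction
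for half of the current, in which only the top level fails to commute with the lowest mode.
The converse comes from expanding two Laurent polynomials, each in two ways.
The proof uses no conserved quantities, and holds over $\Z[q,q^{-1}]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $A_r$ quantum $Q$-system is a recursion relation for invertible, non-commuting variables
$M_{\al,n}$, in which $n$ plays the role of time. Di Francesco and Kedem showed in
\cite[Theorem 2.11]{DFK17} that the algebra it defines has a second presentation. The variables
$M_n=M_{1,n}$ obey the exchange relation of the positive Drinfeld current of
$U_{\sqrt q}(\widehat{\mathfrak{sl}}_2)$, the others are quantum determinants in the $M_n$, and
the only further relation is that the determinants of size $r+2$ vanish.

Their proof has three stages. They construct conserved quantities from a Miura operator, and
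obtain the exchange relation by showing that these act as time translations. This uses
commutation relations at distant times, taken from \cite{DFK14}. They then write $M_{\al,n}$ as
a nested $q$-commutator, and convert it into a quantum determinant by constant term identities.
Finally, they check case by case that the determinants satisfy the original relations.

Here we replace the first stage by one observation. The series
$e_n=\sum_{k\geq0}M_{n+k}z^k$ has a continued fraction expansion whose levels all commute with
$M_n$, except for the top one, which $q$-commutes with it. This says exactly that
$e_ne_{n+1}=q\,e_{n+1}e_n$, and the exchange relations are differences of coefficients of this
identity. The second stage is not needed, because a solution of the system is determined by
the $M_n$. In the third stage, we commute a determinant past a single $M_n$; homogeneity then
gives all the commutation relations between determinants of different sizes at once.

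Several ingredients are known, and we reprove them in the form we need. Continued fraction
solutions of the quantum $Q$-system were found in \cite{DFK11}, where they serve to prove
Laurent positivity. Our derivation is a non-commutative form of the quotient-difference
algorithm \cite{Rut54}; see \cite[Section 3]{DS22} for the corresponding discrete Toda equation
and its linear problem. Expanding overlapping $q$-Vandermonde products in two ways is the
method of \cite[Section 4.4]{DFK17}, and it goes back to Shimozono and Zabrocki \cite{SZ01}.
For Hall--Littlewood vertex operators, the latter paper contains Lemmas \ref{altlem} and
\ref{bilinlem} below and the case $k=0$ of Lemma \ref{onelem}. A shuffle algebra form of the
determinant relations is given in \cite{DFK19}, and a Poisson counterpart of the two
presentations appears in \cite{GSV11}. To our knowledge, the derivation of the exchange
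relation from the continued fraction is new.

Section 2 contains the two presentations and the statements of the results. In Section 3 we
derive the continued fraction, and in Section 4 we prove the theorems. Section 5 collects
some complements. No result from the literature is used in the proofs.

\section{Two presentations of the quantum Q system}

All algebras are associative and unital over $\Z_q=\Z[q,q^{-1}]$, and $[x,y]_q=xy-qyx$.
We fix an integer $r\geq1$.

\subsection{The algebra $\U_r$}

\begin{defn}
The algebra $\U_r$ has invertible generators $M_{\al,n}$, with $1\leq\al\leq r+1$ and $n\in\Z$.
Its relations are the $M$-system and the commutation relations
\begin{align}
q^\al M_{\al,n+1}M_{\al,n-1}&=M_{\al,n}^2-M_{\al+1,n}M_{\al-1,n},\label{Msys}\\
M_{\al,n}M_{\beta,n+\epsilon}&=q^{\min(\al,\beta)\epsilon}M_{\beta,n+\epsilon}M_{\al,n}
\qquad(\epsilon=0,1),\label{Mcom}
\end{align}
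for $1\leq\al,\beta\leq r+1$ and $n\in\Z$, where $M_{0,n}=1$ and $M_{r+2,n}=0$.
\end{defn}

Adjoining the inverses of the generators is the standing convention of \cite{DFK17}, made at
the end of Section 2.2 there. It cannot be dropped, see Remark \ref{invrem}.

\subsection{The current algebra and its quantum determinants}

\begin{defn}
The algebra $\E$ has generators $M_n$, $n\in\Z$, subject to the exchange relations
\begin{equation}\label{exch}
[M_n,M_{n+1}]_q=0,\qquad [M_n,M_{n+p}]_q+[M_{n+p-1},M_{n+1}]_q=0\quad(p\geq2).
\end{equation}
\end{defn}

For the current $\m(z)=\sum_{n\in\Z}M_nz^n$, these are the components\footnote{The diagonal
components are $2[M_n,M_{n+1}]_q=0$. As in \cite{DFK17}, they are read without the factor $2$.}
of the Drinfeld relation
\[
(z-qw)\,\m(z)\m(w)+(w-qz)\,\m(w)\m(z)=0 .
\]

Let $\langle\cdot\rangle_k$ be the $\Z_q$-linear map from Laurent polynomials in commuting
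variables $x_1,\dots,x_k$ to $\E$ given by
$\langle x_1^{n_1}\cdots x_k^{n_k}\rangle_k=M_{n_1}\cdots M_{n_k}$. For $\lambda\in\Z^k$, set
\[
D(\lambda_1,\dots,\lambda_k)=\big\langle x_1^{\lambda_1}\cdots x_k^{\lambda_k}\,V[1,k]\big\rangle_k,
\qquad\text{where}\quad V[a,b]=\prod_{a\leq i<j\leq b}\Big(1-q\frac{x_i}{x_j}\Big).
\]
The \emph{quantum determinants} are
\[
W_{\al,n}=D(n^\al)\quad(\al\geq1),\qquad W_{0,n}=1,
\]
where $n^\al$ stands for $n$ repeated $\al$ times. With $u_i=1/x_i$, this is the constant term
formula of \cite[Theorem 2.10]{DFK17}. For instance, $W_{1,n}=M_n$ and
$W_{2,n}=M_n^2-qM_{n+1}M_{n-1}$.

\begin{defn}
The algebra $\E_r$ is obtained from $\E$ by imposing the rank restriction $W_{r+2,n}=0$, and
adjoining inverses of the $W_{\al,n}$ with $1\leq\al\leq r+1$, for all $n\in\Z$.
\end{defn}

\subsection{Equivalence of the presentations}

We prove one statement in each direction.

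\begin{thm}\label{exchthm}
The elements $M_n:=M_{1,n}$ of $\U_r$ satisfy \eqref{exch}.
\end{thm}

\begin{thm}\label{detthm}
The elements $W_{\al,n}$ of $\E$ satisfy \eqref{Msys} and \eqref{Mcom} for all $\al,\beta\geq1$.
\end{thm}

The second of these involves neither inverses nor the rank. Together they give the main
theorem of \cite{DFK17}, including the determinant formula for $M_{\al,n}$.

\begin{thm}\label{main}
There is an isomorphism of $\Z_q$-algebras $\U_r\to\E_r$ which sends $M_{\al,n}$ to $W_{\al,n}$.
\end{thm}

\begin{remark}\label{invrem}
If no inverses are adjoined on either side, the two algebras are not isomorphic over $\Z_q$.
At $q=1$, the relations \eqref{exch} read $[M_n,M_{n+1}]=0$ and
$[M_n,M_{n+p}]=[M_{n+1},M_{n+p-1}]$, so the second algebra becomes commutative. The first
does not. Send $M_{1,0}$ and $M_{1,3}$ to the $3\times3$ matrix units $E_{12}$ and $E_{23}$, and
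all other generators to $0$. Then every term of \eqref{Msys} and \eqref{Mcom} vanishes, while
$[E_{12},E_{23}]\neq0$.
\end{remark}

\section{A continued fraction}\label{cfsec}

Throughout this section we work in $\U_r$, and $z$ is a central formal variable.

\subsection{Rhombus rules}

Let $\rho_{\al,n}=M_{\al,n}M_{\al-1,n}^{-1}$ for $1\leq\al\leq r+2$. If $\beta<\al$, then
$\min(\al,\beta)=\min(\al-1,\beta)$, and \eqref{Mcom} shows that
\begin{equation}\label{rhocom}
M_{\beta,n}\ \text{ commutes with }\ \rho_{\al,n}\ \text{ and }\ \rho_{\al,n-1}\qquad(\beta<\al).
\end{equation}
The weights of the continued fraction are
\[
a_{\al,n}=\rho_{\al,n}\,\rho_{\al,n-1}^{-1},\qquad b_{\al,n}=\rho_{\al+1,n}\,\rho_{\al,n}^{-1}
\qquad(1\leq\al\leq r+1).
\]
Note that $a_{1,n}=M_nM_{n-1}^{-1}$ and $b_{r+1,n}=0$. We also put $b_{0,n}=0$. Any term below
containing a factor $b_{r+1,n}$ is understood to be zero.

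\begin{lemma}\label{rhomblem}
For all $n\in\Z$, we have
\begin{align}
a_{\al+1,n+1}\,b_{\al,n}&=b_{\al,n+1}\,a_{\al,n+1}&&(1\leq\al\leq r),\label{rone}\\
a_{\al,n+1}(1-b_{\al-1,n})&=(1-b_{\al,n})\,a_{\al,n}&&(1\leq\al\leq r+1).\label{rtwo}
\end{align}
\end{lemma}
\begin{proof}
Both sides of \eqref{rone} equal $\rho_{\al+1,n+1}\rho_{\al,n}^{-1}$. For \eqref{rtwo}, let
$y_{\al,n}=M_{\al,n}M_{\al,n-1}^{-1}$. By \eqref{rhocom}, and since variables at equal times commute,
\[
a_{\al,n}=M_{\al,n}\,\rho_{\al,n-1}^{-1}\,M_{\al-1,n}^{-1}=y_{\al,n}\,y_{\al-1,n}^{-1}.
\]
By \eqref{Msys} and \eqref{Mcom},
\[
1-b_{\al,n}=q^\al M_{\al,n+1}M_{\al,n-1}M_{\al,n}^{-2}=y_{\al,n+1}\,y_{\al,n}^{-1},
\]
which also holds for $\al=0$. Hence both sides of \eqref{rtwo} equal $y_{\al,n+1}\,y_{\al-1,n}^{-1}$.
\end{proof}

\subsection{Half-currents as continued fractions}

For each $n$, define $F_{\al,n}\in\U_r[[z]]$ by $F_{0,n}=1$ and
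\begin{equation}\label{lin}
F_{\al,n}-F_{\al-1,n}=z\,(F_{\al,n}-F_{\al+1,n}\,b_{\al,n})\,a_{\al,n}\qquad(1\leq\al\leq r+1).
\end{equation}
This system expresses the coefficients of $z^k$ in terms of those of $z^{k-1}$, so it has a unique
solution. Each $F_{\al,n}$ has constant term $1$, and is therefore invertible.

\begin{lemma}\label{cflem}
The half-current $e_n:=\sum_{k\geq0}M_{n+k}z^k$ is equal to $F_{1,n}M_n$.
\end{lemma}
\begin{proof}
Write $F_\al=F_{\al,n+1}$ and $H_\al=zF_\al\,a_{\al,n+1}$. By \eqref{rone}, the system
\eqref{lin} at time $n+1$ reads
\[
F_\al+H_{\al+1}b_{\al,n}=F_{\al-1}+H_\al\qquad(1\leq\al\leq r+1).
\]
Call this common value $G_\al$, and let $G_0=1$, which is the left side at $\al=0$. Then
\[
G_\al-G_{\al-1}=H_\al(1-b_{\al-1,n}),\qquad G_\al-G_{\al+1}b_{\al,n}=F_\al(1-b_{\al,n}).
\]
By \eqref{rtwo}, the $G_\al$ solve \eqref{lin} at time $n$, so $G_\al=F_{\al,n}$. For $\al=1$
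this gives $F_{1,n}=1+H_1$, that is, $F_{1,n}M_n=M_n+zF_{1,n+1}M_{n+1}$. Iterating proves the claim.
\end{proof}

Fix $n$ and let $T_\al=F_{\al-1,n}^{-1}F_{\al,n}$. Multiplying \eqref{lin} on the left by
$F_{\al,n}^{-1}$, we obtain the continued fraction
\begin{equation}\label{cf}
e_n=T_1M_n,\qquad T_\al=\big(1-z\,(1-T_{\al+1}b_{\al,n})\,a_{\al,n}\big)^{-1}\quad(1\leq\al\leq r+1).
\end{equation}

\begin{example}
For $A_1$ there are two levels:
\[
e_n=\Big(1-z\big(1-(1-za_{2,n})^{-1}b_{1,n}\big)\,a_{1,n}\Big)^{-1}M_n .
\]
\end{example}

\section{Proofs}

\subsection{The exchange relation: proof of Theorem \ref{exchthm}}\label{exchsec}

By \eqref{rhocom}, the element $M_n=\rho_{1,n}$ commutes with every $b_{\al,n}$, and with
$a_{\al,n}$ for $\al\geq2$. Descending induction in \eqref{cf} shows that it commutes with
$T_{r+1},\dots,T_2$. The remaining weight satisfies $M_na_{1,n}=q\,a_{1,n}M_n$, by \eqref{Mcom}.
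Therefore the series
\[
X:=1-M_ne_n^{-1}=1-T_1^{-1}=z\,(1-T_2b_{1,n})\,a_{1,n}
\]
satisfies $M_nX=qXM_n$. Cancelling $M_n$ on the left, we get
\[
1-M_ne_n^{-1}=q\,(1-e_n^{-1}M_n).
\]
Multiply by $e_n$ on the left and on the right. Since $e_n-M_n=ze_{n+1}$, the result is
\begin{equation}\label{half}
e_n\,e_{n+1}=q\,e_{n+1}\,e_n .
\end{equation}
The coefficient of $z^{p-1}$ in \eqref{half} gives
\[
R_{n,p}:=\sum_{i=0}^{p-1}[M_{n+i},M_{n+p-i}]_q=0\qquad(n\in\Z,\ p\geq0),
\]
the sum being empty for $p=0$. The relations \eqref{exch} are $R_{n,1}=0$ and
$R_{n,p}-R_{n+1,p-2}=0$.\qed

\subsection{Relations among quantum determinants: proof of Theorem \ref{detthm}}

We now work in $\E$. The exchange relations enter through the following property of $D$.

\begin{lemma}\label{altlem}
$D(\lambda)$ is an alternating function of the shifted entries $\lambda_i-i$: it changes sign
when two of them are exchanged, and it vanishes when two of them are equal.
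\end{lemma}
\begin{proof}
The relations \eqref{exch} state that $\langle(x_2-qx_1)g\rangle_2=0$ for $g=x_1^nx_2^n$ and for
$g=x_1^nx_2^{n+p-1}+x_1^{n+p-1}x_2^n$, $p\geq2$. These span the symmetric Laurent polynomials in two
variables. Hence $\langle(x_{i+1}-qx_i)g\rangle_k=0$ whenever $g$ is symmetric in $x_i,x_{i+1}$.
Now $V[1,k]$ is the product of $(x_{i+1}-qx_i)/x_{i+1}$ and a Laurent polynomial symmetric in
$x_i,x_{i+1}$. It follows that
\[
D(\dots,a,a+1,\dots)=0,\qquad D(\dots,a,b,\dots)+D(\dots,b-1,a+1,\dots)=0.
\]
This is the claim for adjacent entries, which implies it in general.
\end{proof}

The bracket of a product $f(x_1,\dots,x_j)\,g(x_{j+1},\dots,x_k)$ is the product of the brackets of
$f$ and $g$. We use this in the next two lemmas to evaluate a bracket in two ways. For a vector $s$
with entries in $\{0,1\}$, we write $|s|$ for the sum of its entries.

\begin{lemma}\label{bilinlem}
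For $\al\geq1$ and $m\in\{n,n+1\}$, we have
\[
W_{\al,n}W_{\al,m}-q^\al\,W_{\al,n+1}W_{\al,m-1}=\delta_{m,n}\,W_{\al+1,n}W_{\al-1,n}.
\]
\end{lemma}
\begin{proof}
The product $V[1,\al+1]\,V[\al+1,2\al]$ has the two factorizations
\[
V[1,\al]\,V[\al+1,2\al]\prod_{i=1}^{\al}\Big(1-q\frac{x_i}{x_{\al+1}}\Big)
=V[1,\al+1]\,V[\al+2,2\al]\prod_{i=\al+2}^{2\al}\Big(1-q\frac{x_{\al+1}}{x_i}\Big).
\]
Multiply by $(x_1\cdots x_\al)^n(x_{\al+1}\cdots x_{2\al})^m$, expand the products over $i$, and
apply $\langle\cdot\rangle_{2\al}$:
\begin{multline*}
\sum_{s\in\{0,1\}^\al}(-q)^{|s|}D(n^\al+s)\,D(m-|s|,m^{\al-1})\\
=\sum_{s\in\{0,1\}^{\al-1}}(-q)^{|s|}D(n^\al,m+|s|)\,D(m^{\al-1}-s).
\end{multline*}
We simplify both sides by Lemma \ref{altlem}. On the left, $D(m-j,m^{\al-1})$ vanishes for
$0<j<\al$, and equals $(-1)^{\al-1}W_{\al,m-1}$ for $j=\al$. On the right, $D(n^\al,n+j)$
vanishes for $1\leq j\leq\al$, so a term survives only if $m=n$ and $s=0$.
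\end{proof}

The case $m=n$ is \eqref{Msys}, and the case $m=n+1$ is \eqref{Mcom} for $\al=\beta$, $\epsilon=1$.
For determinants of different sizes we begin, as is customary for quantum minors, with a single
generator.

\begin{lemma}\label{onelem}
For $|k|<\al$, we have $W_{\al,n}M_{n+k}=q^kM_{n+k}W_{\al,n}$.
\end{lemma}
\begin{proof}
The relations \eqref{exch} are preserved by the automorphism $M_i\mapsto M_{i+1}$ and by the
anti-automorphism $M_i\mapsto M_{-i}$. The first sends $W_{\al,n}$ to $W_{\al,n+1}$. The second
fixes $W_{\al,0}$, because $V[1,\al]$ is invariant under $x_i\mapsto1/x_{\al+1-i}$. It is thus
enough to prove $M_{-k}W_{\al,0}=q^kW_{\al,0}M_{-k}$ for $0\leq k<\al$.

Removing the factor $1-qx_1/x_{\al+1}$ from $V[1,\al+1]$ leaves
\[
V[2,\al+1]\prod_{i=2}^{\al}\Big(1-q\frac{x_1}{x_i}\Big)
=V[1,\al]\prod_{i=2}^{\al}\Big(1-q\frac{x_i}{x_{\al+1}}\Big).
\]
Multiply by $x_1^{-k}$, expand the products over $i$, and apply $\langle\cdot\rangle_{\al+1}$:
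\[
\sum_{s\in\{0,1\}^{\al-1}}(-q)^{|s|}M_{|s|-k}\,D(-s,0)
=\sum_{s\in\{0,1\}^{\al-1}}(-q)^{|s|}D(-k,s)\,M_{-|s|}.
\]
If $s\neq0$, the vector $(-s,0)$ has consecutive entries $-1,0$, so $D(-s,0)=0$. The left side is
therefore $M_{-k}W_{\al,0}$. On the right, a term vanishes if $s$ has consecutive entries $0,1$.
This leaves $s=(1^j,0^{\al-1-j})$ with $0\leq j<\al$. The shifted entries of $(-k,s)$ are then
$-k-1$, followed by $-1,-2,\dots,-\al$ with $-j-1$ omitted. By Lemma \ref{altlem},
$D(-k,s)=\delta_{j,k}(-1)^kW_{\al,0}$, and the right side is $q^kW_{\al,0}M_{-k}$.
\end{proof}

Now let $1\leq\beta<\al$ and $\epsilon\in\{0,\pm1\}$. The product $V[1,\beta]$ is homogeneous of
degree $0$, and each variable occurs in $\beta-1$ of its factors. So $W_{\beta,n+\epsilon}$ is a
linear combination of monomials $M_{n+k_1}\cdots M_{n+k_\beta}$ with $\sum_ik_i=\beta\epsilon$
and $|k_i|\leq\beta<\al$. Applying Lemma \ref{onelem} to each factor gives
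\[
W_{\al,n}W_{\beta,n+\epsilon}=q^{\beta\epsilon}\,W_{\beta,n+\epsilon}W_{\al,n}.
\]
The three values of $\epsilon$ cover \eqref{Mcom} for distinct sizes, taken in either order.
This proves Theorem \ref{detthm}.\qed

\subsection{The isomorphism: proof of Theorem \ref{main}}

By Theorem \ref{detthm}, there is a homomorphism $\phi:\U_r\to\E_r$ with
$\phi(M_{\al,n})=W_{\al,n}$. By Theorem \ref{exchthm}, there is a homomorphism $\psi:\E\to\U_r$
with $\psi(M_n)=M_{1,n}$.

We claim that $\psi(W_{\al,n})=M_{\al,n}$ for $0\leq\al\leq r+2$ and all $n$. This is clear for
$\al=0,1$. Suppose it holds for $\al-1$ and $\al$, where $1\leq\al\leq r+1$. Both families satisfy
\eqref{Msys}, so
\[
\psi(W_{\al+1,n})\,M_{\al-1,n}=M_{\al,n}^2-q^\al M_{\al,n+1}M_{\al,n-1}=M_{\al+1,n}\,M_{\al-1,n}.
\]
Cancelling $M_{\al-1,n}$ gives the claim for $\al+1$.

In particular, $\psi$ sends $W_{r+2,n}$ to $0$ and $W_{1,n},\dots,W_{r+1,n}$ to invertible elements.
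It therefore induces a homomorphism $\E_r\to\U_r$, which is inverse to $\phi$ on the generators
of both algebras.\qed

\section{Discussion}

The proof divides by no scalar other than $q$, whereas the argument of \cite{DFK17} divides by
$1-q$. Theorem \ref{main} thus remains valid when $q$ is specialized to any unit of a commutative
ring. The isomorphism respects the grading $\deg M_{\al,n}=\deg W_{\al,n}=\al n$, so it extends
to the algebras with the degree operator of \cite{DFK17} adjoined. It also shows that the
subalgebra of $\U_r$ generated by the $M_{\al,n}$, without their inverses, is a quotient of $\E$.

The rank plays almost no role. Suppose that $\al$ runs over all positive integers, and that the
rank restriction is dropped on both sides. The only step which changes is the descending
induction in Section \ref{exchsec}. Instead, \eqref{cf} shows by induction on $k$ that $M_n$
commutes modulo $z^k$ with all the $T_\al$, $\al\geq2$. Hence Theorem \ref{main} holds in infinite
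rank as well.

We have not treated the other results of \cite{DFK17}, which concern the nested commutators, the
conserved quantities and the remaining currents of the quantum affine algebra. The argument above
shows that the equivalence of the two presentations does not depend on them.

\end{document}
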